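\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Operators on function spaces that fail the Daugavet equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $L^1$-predual, a $C^*$-algebra or a nicely embedded function
space, and assume that $X$ has the Daugavet property. We show that an
operator $T$ on $X$ satisfies $\|\Id+T\|=1+\|T\|$ unless it fixes a copy of
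$C[0,1]$, and we find the sharp quantitative form of this statement. For an
arbitrary function algebra we characterise the ideals of operators on which
the equation holds. For the disk, ball and polydisk algebras and for
$H^\infty$, these are all the proper ideals: the identity factors through
every operator that fails the equation.
\end{abstract}

\section{Introduction}

An operator $T$ on a Banach space $X$ satisfies the \emph{Daugavet equation}
if
\begin{equation}\label{DE}
\|\Id+T\|=1+\|T\|.
\end{equation}
The first examples were the compact operators on $C[0,1]$ \cite{Dau}. One
says that $X$ has the \emph{Daugavet property} if \eqref{DE} holds for all
operators of rank one. Werner \cite{Wer} introduced the nicely embedded
function spaces, whose definition is recalled below. Under a
non-discreteness assumption he proved \eqref{DE} on these spaces for weakly
compact operators and, if the underlying topological space is a Baire space,
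for operators factoring through a subspace of $c_0$. His theorem applies to
function algebras (see also \cite{Woj92}), to $L^1$-preduals and to certain
translation invariant spaces $C_\Lambda$.

Two lines of later work contain stronger results. First, the Daugavet
property alone implies \eqref{DE} for weakly compact operators \cite{KSSW},
for operators not fixing a copy of $\ell^1$ \cite{Shv}, and more generally
for the narrow operators of \cite{KSW}. Second, operators not fixing a copy
of $C[0,1]$ were treated by Weis and Werner \cite{WW} on $C(K)$, for $K$
without isolated points, and by Kadets and Popov \cite{KP} on rich subspaces.
Function algebras on a Shilov boundary without isolated points are rich, and
so are Werner's spaces $C_\Lambda$ \cite{Luc}. For general $L^1$-preduals and
nicely embedded spaces, and for the non-atomic $C^*$-algebras and
$JB^*$-triples of \cite{Oik,BM}, we know of no theorem of the second kind.
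Accounts of the theory can be found in \cite{WerS,KMRW}.

Our aim is to find out how large an operator must be if its \emph{defect}
\[
d(T)=1+\|T\|-\|\Id+T\|
\]
is positive. In Section~2 we replace Werner's hypotheses by a weaker,
intrinsic one, which we call $M$-divisibility. Theorem~\ref{main} says that
an operator with positive defect on an $M$-divisible space is bounded below
by almost $d(T)/2$ on a copy of $C[0,1]$. The constant is best possible, and
neither separability nor a Baire property is needed.

Section~3 contains the applications. For nicely embedded spaces and for
$JB^*$-triples, $M$-divisibility is equivalent to the Daugavet property
(Theorem~\ref{classes}). For function algebras we can pass beyond both
$C[0,1]$ and narrow operators. An ideal of operators satisfies \eqref{DE} if
and only if it has positive distance from the multiplication operators of
norm one (Theorem~\ref{ideals}). On algebras of holomorphic functions it
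follows that every operator factoring through a Banach lattice satisfies
\eqref{DE} (Corollary~\ref{lattice}). On the classical algebras the identity
itself factors through $T$, with the optimal constant $2/d(T)$ up to an
arbitrarily small error (Theorem~\ref{identity}). We conclude with new
examples of spaces $C_\Lambda$ and a necessary and sufficient condition for
$C_\Lambda$ to have the Daugavet property.

Recall that a projection $\Pi$ is an \emph{$L$-projection} if
$\|\xi\|=\|\Pi\xi\|+\|\xi-\Pi\xi\|$ for all $\xi$. Its adjoint then satisfies
$\|\zeta\|=\max\{\|\Pi^*\zeta\|,\|\zeta-\Pi^*\zeta\|\}$, and any two
$L$-projections commute \cite[Ch.~I]{HWW}. Let $S$ be a Hausdorff space, let
$J\colon X\to C^b(S)$ be a linear isometry, and put $p_s=J^*\delta_s$. Then
$X$ is \emph{nicely embedded} if each $p_s$ has norm one and spans the range
of an $L$-projection $\Pi_s$ on $X^*$. The non-discreteness assumption of
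\cite{Wer} can be stated as follows.
\begin{itemize}
\item[(N3)] Each nonempty open subset of $S$ contains points $s,t$ for which
$p_s$ and $p_t$ are linearly independent.
\end{itemize}

Banach spaces are nonzero and may be real or complex; function algebras and
the spaces $C_\Lambda$ are complex. We write $B_X$, $S_X$ and $L(X)$ for the
unit ball, the unit sphere and the algebra of bounded operators. An operator
\emph{fixes a copy} of $E$ if it is bounded below on a subspace isomorphic to
$E$. The Cantor set is $\Delta=\{0,1\}^{\mathbb N}$, and a \emph{cylinder} is
a subset of $\Delta$ obtained by prescribing an initial segment.

\section{$M$-divisible Banach spaces}

We call $X$ \emph{$M$-divisible} if for every finite-dimensional subspace
$F\subset X$, every $y\in S_F$ and every $\eps>0$ there is a linear map
$P\colon F\to X$ such that
\begin{itemize}
\item[(D1)] $\|Pf+(g-Pg)\|\le(1+\eps)\max\{\|f\|,\|g\|\}$ for all $f,g\in F$,
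\item[(D2)] $\|Py\|\ge1-\eps$ and $\|y-Py\|\ge1-\eps$.
\end{itemize}
It suffices to check this for $F$ contained in a given dense subspace $X_0$.
Indeed, an arbitrary $F$ is mapped into $X_0$ by an automorphism $U$ of $X$
that is as close to $\Id$ as we wish, and one can pass from $P$ to
$U^{-1}PU$.

The first lemma is our main source of examples. Its hypothesis is satisfied
if $X^*$ is the $\ell^1$-sum of two $1$-norming subspaces, a condition from
which Becerra Guerrero and Mart\'in \cite[Th.~2.2]{BM} derived the Daugavet
property. A related use of $M$-structure appears in \cite{BR}.

\begin{lemma}\label{Lcrit}
Suppose that for all $y\in S_X$ and $\eps>0$ there are an $L$-projection
$\Pi$ on $X^*$ and functionals $p\in\ran\Pi$, $q\in\ker\Pi$ of norm one with
$|p(y)|>1-\eps$ and $|q(y)|>1-\eps$. Then $X$ is $M$-divisible.
\end{lemma}

\begin{proof}
Given $F$, $y$ and $\eps$, choose $\Pi$, $p$ and $q$ accordingly. The
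principle of local reflexivity provides an operator $u$ from
$F+\Pi^*F\subset X^{**}$ to $X$ of norm at most $1+\eps$ which is the
identity on $F$ and satisfies $p(u\zeta)=\zeta(p)$ and $q(u\zeta)=\zeta(q)$
for all $\zeta$. Put $P=u\Pi^*|_F$. Then
\[
Pf+g-Pg=u\bigl(\Pi^*f+(\Id-\Pi^*)g\bigr),
\]
which gives (D1). Moreover $p(Py)=p(y)$ and $q(y-Py)=q(y)$, which gives (D2).
\end{proof}

By a \emph{bump} we mean a locally constant function
$\psi\colon\Delta\to[0,1]$ that attains the value~$1$. Repeated division
produces a family of perturbations of a given vector, indexed by the bumps.

\begin{lemma}\label{tree}
Let $X$ be $M$-divisible, $x,y\in S_X$ and $0<\eps<1$. There is an operator
$W\colon C(\Delta)\to X$ with $\|W\|\le2+2\eps$ such that
\begin{equation}\label{bump}
\|x+W\psi\|\le1+\eps,\qquad \|x+W\psi+ty\|\ge(1-3\eps)(1+t)
\end{equation}
for every bump $\psi$ and every $t\ge0$.
\end{lemma}

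\begin{proof}
Let $F=\lin\{x,y\}$. We first construct an operator
$\Phi\colon C(\Delta,F)\to X$ such that
\begin{equation}\label{Phi}
\|\Phi\|\le1+\eps,\qquad \Phi(\one_\Delta f)=f,\qquad
\|\Phi(\one_Dy)\|\ge1-\eps
\end{equation}
for all $f\in F$ and all cylinders $D$. Choose $\eps_n\in(0,1)$ with
$\prod(1+\eps_n)\le1+\eps$ and $\prod(1-\eps_n)\ge1-\eps$. List the cylinders
as $D_1=\Delta,D_2,\dots$ in order of nondecreasing length of the prescribed
segment. Starting from $\mathcal P_0=\{\Delta\}$, let $\mathcal P_n$ be the
partition obtained from $\mathcal P_{n-1}$ by replacing its member $D_n$ with
its two halves $D_n'$ and $D_n''$. Let $E_n\subset C(\Delta,F)$ consist of
the functions that are constant on each member of $\mathcal P_n$.

Put $\Phi_0(\one_\Delta f)=f$. Suppose that
$\Phi_{n-1}\colon E_{n-1}\to X$ has been defined. By $M$-divisibility choose
$P$ for the space $\Phi_{n-1}(E_{n-1})$, the normalisation of
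$y_n=\Phi_{n-1}(\one_{D_n}y)$ and the number $\eps_n$. For $u\in E_n$ let
$u',u''\in E_{n-1}$ agree with $u$ off $D_n$, and let them take on $D_n$ the
value that $u$ has on $D_n'$ and on $D_n''$, respectively. Define
\[
\Phi_nu=P\Phi_{n-1}u'+(\Id-P)\Phi_{n-1}u''.
\]
Then $\Phi_n$ extends $\Phi_{n-1}$, and
$\|\Phi_n\|\le(1+\eps_n)\|\Phi_{n-1}\|$ by (D1). By (D2) the vectors
$\Phi_n(\one_{D_n'}y)=Py_n$ and $\Phi_n(\one_{D_n''}y)=y_n-Py_n$ have norm at
least $(1-\eps_n)\|y_n\|$; in particular, inductively, no $y_n$ is zero.
Since $\bigcup E_n$ is dense in $C(\Delta,F)$, we obtain \eqref{Phi}.

Now put $W\varphi=\Phi(\varphi\cdot(y-x))$. If $\psi$ is a bump, then
$x+W\psi=\Phi((1-\psi)x+\psi y)$ has norm at most $1+\eps$. The function
$u=(1-\psi)x+(\psi+t)y$ has norm $1+t$ and equals $(1+t)y$ on some cylinder
$D$. As $u-2\cdot\one_Du$ also has norm $1+t$,
\[
\|x+W\psi+ty\|=\|\Phi u\|
\ge2(1+t)\|\Phi(\one_Dy)\|-(1+\eps)(1+t)\ge(1-3\eps)(1+t).\qedhere
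\]
\end{proof}

The next lemma is a quantitative version of an argument of Kadets and Popov
\cite[Lemma~1.4]{KP}.

\begin{lemma}\label{average}
Let $U\colon C(\Delta)\to E$ be an operator and $\eta>0$. Suppose that every
cylinder supports a function $\varphi\in C(\Delta)$ with
$\|U\varphi\|<\eta\|\varphi\|$. Then for each $\eps>0$ there is a bump $\psi$
with $\|U\psi\|\le\eta+\eps$.
\end{lemma}

\begin{proof}
The functions $\varphi$ may be taken locally constant. After multiplying them
by scalars we find, one after the other, cylinders
$\Delta=D_0\supset D_1\supset\cdots$ and functions $\varphi_k$ of norm one
such that $\varphi_k=0$ off $D_{k-1}$, $\varphi_k=1$ on $D_k$ and
$\|U\varphi_k\|<\eta$. The functions $\varphi_k-\one_{D_k}$ are disjointly
supported and bounded by~$1$. Hence the bump
$\psi=\frac1n\sum_{k=1}^n\one_{D_k}$ is within $1/n$ of
$\frac1n\sum_{k=1}^n\varphi_k$, and $\|U\psi\|\le\eta+\|U\|/n$.
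\end{proof}

\begin{theo}\label{main}
Let $X$ be $M$-divisible, let $T\in L(X)$ satisfy $d(T)>0$, and let
$c>2/d(T)$. Then there is an operator $R\colon C(\Delta)\to X$ with
\[
\|R\|\le c,\qquad \|TR\varphi\|\ge\|\varphi\|\quad(\varphi\in C(\Delta)).
\]
If $X$ is separable, one can arrange that $R'TR=\Id_{C(\Delta)}$ for a
contraction $R'\colon X\to C(\Delta)$. In particular, on any $M$-divisible
space every operator that fixes no copy of $C[0,1]$ satisfies the Daugavet
equation.
\end{theo}

\begin{proof}
Fix $\eta$ with $2/c<\eta<d(T)$. Choose $0<\eps<\min\{1/3,\|T\|\}$ so small
that $2+2\eps\le c\eta$ and
\begin{equation}\label{small}
(1-3\eps)(1+\|T\|-\eps)-\eta-\eps>(1+\eps)\|\Id+T\|.
\end{equation}
Pick $x\in S_X$ with $t=\|Tx\|>\|T\|-\eps$, put $y=Tx/t$, and let $W$ be
given by Lemma~\ref{tree}. If some bump satisfied $\|TW\psi\|\le\eta+\eps$,
then \eqref{bump} would give
\[
(1+\eps)\|\Id+T\|\ge\|(\Id+T)(x+W\psi)\|
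\ge(1-3\eps)(1+t)-\eta-\eps,
\]
contrary to \eqref{small}. By Lemma~\ref{average} there is therefore a
cylinder $D$ with $\|TW\varphi\|\ge\eta\|\varphi\|$ for all $\varphi$
supported in $D$. These functions form an isometric copy of $C(\Delta)$, and
we let $R$ be the restriction of $W/\eta$ to it. Then $R$ is an isomorphic
embedding and $T$ is bounded below by $1/c$ on its range. Since $C(\Delta)$
contains $C[0,1]$, the operator $T$ fixes a copy of $C[0,1]$.

For separable $X$ we continue as in Pe{\l}czy\'nski \cite{Pel}. Let $K$ be
the set of those $x^*\in B_{X^*}$ for which $(TR)^*x^*$ is a Dirac measure
$\delta_{\pi(x^*)}$. It is weak$^*$ compact and metrisable, and
$\pi\colon K\to\Delta$ is continuous. By the Hahn--Banach theorem $\pi$ is
onto. A continuous map of a compact metric space onto an uncountable metric
space is injective on some copy $K_0$ of the Cantor set \cite[\S36]{Kur}. Let
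$r$ be a retraction of $\Delta$ onto its closed subset $\pi(K_0)$, and define
\[
I\varphi=\varphi\circ(\pi|_{K_0})^{-1}\circ r\quad(\varphi\in C(K_0)),
\qquad (R'x)(x^*)=x^*(x)\quad(x^*\in K_0).
\]
Then $I$ is an isometry, $\|R'\|\le1$ and $R'TRI=\Id_{C(K_0)}$. Replace $R$
with $RI$.
\end{proof}

\begin{remark}\label{sharp}
The bound $2/d(T)$ cannot be lowered on any space. For $T=-t\,\Id$ with
$0<t\le1$ we have $d(T)=2t$, and necessarily $\|R\|\ge1/t$. The class of
operators is also optimal for separable spaces. By the last part of the
proof, an operator ideal that contains an operator between separable spaces
fixing a copy of $C[0,1]$ must contain $-\Id_{C(\Delta)}$, which fails
\eqref{DE}.
\end{remark}

An operator $T\colon X\to E$ is \emph{narrow} \cite{KSW} if for all
$x,y\in S_X$, $x^*\in X^*$ and $\eps>0$ there is $z\in S_X$ with
$\|z+y\|>2-\eps$ and $\|T(z-x)\|+|x^*(z-x)|<\eps$. A subspace is \emph{rich}
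if its quotient map is narrow.

\begin{cor}\label{narrow}
If $X$ is $M$-divisible, then every operator $T\colon X\to E$ that fixes no
copy of $C[0,1]$ is narrow. In particular, a closed subspace $Y\subset X$ is
rich whenever $X/Y$ contains no copy of $C[0,1]$.
\end{cor}

\begin{proof}
Given $x,y,x^*$ and a small $\eps>0$, take $W$ from Lemma~\ref{tree} and put
$U\varphi=(TW\varphi,x^*(W\varphi))$, with the sum norm on the range. Suppose
that $U$ were bounded below on the functions supported in some cylinder. Then
$TW$ would be bounded below on a subspace of codimension at most one in a
copy of $C(\Delta)$, and $T$ would fix a copy of $C[0,1]$. So
Lemma~\ref{average} yields a bump with $\|U\psi\|\le2\eps$. By \eqref{bump}
the vector $z=x+W\psi$ satisfies $1-3\eps\le\|z\|\le1+\eps$ and
$\|z+y\|\ge2-6\eps$. It remains to normalise $z$.
\end{proof}

\section{Applications}

We begin with the spaces of \cite{Wer} and their noncommutative relatives.

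\begin{theo}\label{classes}
Let $X$ be a nicely embedded space, for example an $L^1$-predual or a
function algebra, or let $X$ be a $JB^*$-triple, for example a
$C^*$-algebra. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $X$ has the Daugavet property.
\item[\rm(ii)] $X$ is $M$-divisible.
\item[\rm(iii)] Every $T\in L(X)$ that fixes no copy of $C[0,1]$ satisfies
the Daugavet equation.
\end{enumerate}
They hold for every nicely embedded space with {\rm(N3)}.
\end{theo}

\begin{proof}
Theorem~\ref{main} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is
trivial.

Let $X$ be nicely embedded, $y\in S_X$ and $0<\eps<1$. The set
$U=\{s:|p_s(y)|>1-\eps\}$ is open and nonempty. If it contains $s,t$ with
$p_s,p_t$ linearly independent, then
$\Pi_sp_t=\Pi_t\Pi_sp_t\in\lin\{p_s\}\cap\lin\{p_t\}=\{0\}$. Thus $\Pi_s$,
$p_s$ and $p_t$ are as required in Lemma~\ref{Lcrit}. Such points exist under
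(N3). They also exist under (i). For otherwise the $p_s$, $s\in U$, are
unimodular multiples of a single $p\in S_{X^*}$, and we may assume that
$p(y)=1$. Let $Tx=-p(x)y$. The functional $(\Id+T)^*p_s=p_s-p_s(y)p$ vanishes
for $s\in U$ and has norm at most $2-\eps$ for $s\notin U$. Hence
$\|\Id+T\|\le2-\eps$, although $T$ has rank one and norm one.

If $X$ is a $JB^*$-triple with the Daugavet property, then by
\cite[Section~3]{BM} it has no minimal tripotents, and $X^*$ is the
$\ell^1$-sum of its atomic and non-atomic parts, both of which are
$1$-norming. So Lemma~\ref{Lcrit} applies again.
\end{proof}

Neither weakly compact operators nor operators factoring through a subspace
of $c_0$ can fix a copy of $C[0,1]$. Thus Theorem~\ref{classes} contains the
results of \cite{Wer} on these two classes, without the Baire assumption.

\bigskip
For a function algebra $A$ much more can be said. We use the following facts
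about its Choquet boundary $\partial A$. Every $f\in A$ attains its norm on
$\partial A$. For $s\in\partial A$, the functional $\delta_s\in A^*$ spans
the range of an $L$-projection; this is Hirsberg's theorem
\cite[Th.~V.4.2]{HWW}. Finally, if $V\subset\partial A$ is relatively open,
$s\in V$ and $\delta>0$, then there is $g\in A$ with $g(s)=\|g\|=1$ and
$|g|\le\delta$ on $\partial A\setminus V$ \cite[Ch.~II]{Gam}. We call $g$ a
\emph{$\delta$-peak at $s$ in $V$}. The operator $f\mapsto gf$ is denoted by
$M_g$.

The key observation is that an operator with positive defect is locally
close, in norm, to a nonzero multiple of the identity.

\begin{lemma}\label{local}
Let $A$ be a function algebra, $T\in L(A)$, $d(T)>0$ and $\eta>0$. There are
a nonempty open set $V\subset\partial A$, a number $0<\delta\le\eta$ and a
scalar $a$ with $d(T)/2-\eta\le|a|\le\|T\|$ such that
\[
|(Tf)(s)-af(s)|\le\eta\qquad(s\in V)
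\]
whenever $f\in B_A$ and $|f|\le\delta$ on $\partial A\setminus V$.
\end{lemma}

\begin{proof}
Let $\tau=\|T\|$, and choose $\delta>0$ so that $\kappa=(1+2\tau)\delta$ is
at most $\eta/4$. As in \cite{Wer}, write
\[
T^*\delta_s=a_s\delta_s+r_s\qquad(s\in\partial A),
\]
where $\|\lambda\delta_s+r_s\|=|\lambda|+\|r_s\|$ for all scalars $\lambda$.
In particular $|a_s|+\|r_s\|\le\tau$. The set
$U=\{s\in\partial A:\|T^*\delta_s\|>\tau-\delta\}$ is open and nonempty. For
$s\in U$,
\[
\|\Id+T\|\ge|1+a_s|+\|r_s\|>1+\tau-\delta-2|a_s|,
\]
so that $|a_s|>(d(T)-\delta)/2$.

Let $\rho=\sup_{s\in U}\|r_s\|$, pick $s_0\in U$ with
$\|r_{s_0}\|>\rho-\delta$, and put $a=a_{s_0}$. The norm of $r_{s_0}$ on
$\ker\delta_{s_0}$ is
$\inf_\lambda\|r_{s_0}+\lambda\delta_{s_0}\|=\|r_{s_0}\|$. So there is
$x\in B_A$ with $x(s_0)=0$ and $\re(Tx)(s_0)>\rho-\delta$. Consider the open
neighbourhood
\[
U_1=\{s\in U:\ |x(s)|<\delta,\ \re(Tx)(s)>\rho-\delta\}
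\]
of $s_0$. For $s\in U_1$ we have $\re r_s(x)\ge\rho-\delta-\tau\delta$. Let
$f\in B_A$ satisfy $|f|\le\delta$ on $\partial A\setminus U_1$. Then
$\|x+\lambda f\|\le1+\delta$ for all $|\lambda|=1$, whence
$\re r_s(x)+|r_s(f)|\le\rho(1+\delta)$ for $s\in U_1$. Therefore
\begin{equation}\label{rest}
|(Tf)(s)-a_sf(s)|=|r_s(f)|\le\kappa\qquad(s\in U_1).
\end{equation}

It remains to replace $a_s$ with $a$. Let $g$ be a $\delta$-peak at $s_0$ in
$U_1$, and put
\[
V=\{s\in U_1:\ |g(s)-1|<\delta,\ |(Tg)(s)-(Tg)(s_0)|<\delta\}.
\]
For $s\in V$, two applications of \eqref{rest} to $g$ give
\begin{align*}
|a_s-a|&\le|a_s-a_sg(s)|+|a_sg(s)-(Tg)(s)|\\
&\qquad+|(Tg)(s)-(Tg)(s_0)|+|(Tg)(s_0)-a|\\
&\le\tau\delta+\kappa+\delta+\kappa\le3\kappa.
\end{align*}
Together with \eqref{rest} this proves the lemma.
\end{proof}

If $h$ is a $\delta$-peak in $V$ and $f\in B_A$, then $h\cdot(T(hf)-ahf)$ is
bounded by $\eta$ on $V$ and by $2\|T\|\delta$ on $\partial A\setminus V$.
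Letting $\eta\to0$, we obtain for every $T$ with $d(T)>0$ functions
$h_n\in S_A$ and scalars $a_n$ such that
\begin{equation}\label{mult}
|a_n|\ge d(T)/4,\qquad
\bigl\|a_n^{-1}M_{h_n}TM_{h_n}-M_{h_n^2}\bigr\|\to0.
\end{equation}

We shall also need, for each $\eps>0$, a polynomial $\omega$ with
\begin{equation}\label{omega}
\omega(0)=0,\qquad\omega(1)=1,\qquad
|\omega(z)|+|1-\omega(z)|<1+\eps\quad(|z|\le1);
\end{equation}
compare the Urysohn type lemma of \cite{CGK}. To get one, map the unit disk
conformally onto the ellipse $\{w:|w|+|1-w|<1+\eps\}$ by a function $\phi$
with $\phi(0)=0$, and let $\phi(\zeta)=1$. Take a Taylor polynomial of
$\phi(\zeta z)$ of high degree and divide it by its value at~$1$.

\begin{theo}\label{ideals}
Let $A$ be a function algebra. Let $\mathcal I$ be a two-sided ideal of
$L(A)$, or just a linear subspace with
$M_g\mathcal IM_h\subset\mathcal I$ for all $g,h\in A$. The following are
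equivalent.
\begin{enumerate}
\item[\rm(i)] Every $T\in\mathcal I$ satisfies the Daugavet equation.
\item[\rm(ii)] $\dist(M_g,\mathcal I)=\|g\|$ for all $g\in A$.
\item[\rm(iii)] $\inf\{\dist(M_g,\mathcal I):g\in S_A\}>0$.
\end{enumerate}
\end{theo}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by \eqref{mult}.

Suppose that (ii) fails. Then $\theta=\|M_g-T\|<1$ for some $g\in S_A$ and
$T\in\mathcal I$, and we may assume that $g(s)=1$ for some $s\in\partial A$.
Let $0<3\eps<1-\theta$ and take $\omega$ as in \eqref{omega}. Choose
$\delta\in(0,1)$ with $|\omega(z)|\le\eps$ for $|z|\le\delta$, let $k$ be a
$\delta$-peak at $s$ in $\{t\in\partial A:|g(t)-1|<\eps\}$, and put
$h=\omega\circ k$. Then $\|h(1-g)\|\le2\eps$. From
\[
f-h\,Tf=(1-h)f+h\,(gf-Tf)+h(1-g)f
\]
we get $\|\Id-M_hT\|\le1+3\eps$. On the other hand
$\|M_hT\|\ge|(T\one)(s)|\ge1-\theta>3\eps$. Thus $-M_hT\in\mathcal I$ fails
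\eqref{DE}.
\end{proof}

The next application rests on a theorem of Kislyakov \cite{Kis,GK}: a
function algebra $\mathcal B\ne C(E)$ on a compact space $E$ does not have
Gordon--Lewis local unconditional structure. Equivalently \cite{FJT}, the
canonical embedding $\mathcal B\to\mathcal B^{**}$ does not factor through a
Banach lattice.

\begin{cor}\label{lattice}
Let $\Omega\subset\C^n$ be a domain, and let $A$ be a closed subalgebra of
$H^\infty(\Omega)$ that properly contains the constants. Then every
$T\in L(A)$ that factors through a Banach lattice satisfies the Daugavet
equation.
\end{cor}

\begin{proof}
We regard $A$ as a function algebra on its maximal ideal space. Suppose that
$d(T)>0$, and let $h_j$ be as in \eqref{mult}. After multiplying the $h_j$ by
unimodular constants we can find $z_j\in\Omega$ with $h_j(z_j)\to1$. Let
$\mathcal A$ be the ultrapower of $A$ along a free ultrafilter on
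$\mathbb N$. It satisfies $\|f^2\|=\|f\|^2$, so it too is a function algebra
on its maximal ideal space. The sequence $(h_j^2)$ defines an element
$g\in\mathcal A$ of norm one. By \eqref{mult}, $M_g\in L(\mathcal A)$ factors
through an ultrapower of a Banach lattice, which is again a Banach lattice.

The function $w\mapsto\|\delta_w-\delta_{z_j}\|_{A^*}$ is continuous on
$\Omega$ by the Cauchy estimates, and it vanishes at $z_j$. Its supremum is
at least $1$, as one sees from the powers of a nonconstant function of norm
one. So it takes the value $1/2$ at some point $w_j$. The sequences $(z_j)$
and $(w_j)$ define characters $\alpha$ and $\beta$ of $\mathcal A$ with
$\|\alpha-\beta\|=1/2$ and $\alpha(g)=1$.

Let $E$ be the set of characters at which $g=1$, and put $u=(1+g)/2$. Then
$u=1$ on $E$ and $|u|<1$ elsewhere. We have $\alpha\in E$, and also
$\beta\in E$ because $|1-\beta(u)^m|\le1/2$ for all $m$. Let $Q$ be the
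restriction map from $\mathcal A$ onto $\mathcal B=\mathcal A|_E$. Since
$\|u^mf\|\to\|Qf\|_\infty$, the quotient norm of $\mathcal B$ is the supremum
norm. Thus $\mathcal B$ is a function algebra on $E$ for which the
evaluations at $\alpha$ and $\beta$ have distance $1/2$. In particular
$\mathcal B\ne C(E)$.

By dominated convergence, $R(Qf)=\text{weak}^*\text{-}\lim_mu^mf$ defines a
contraction $R\colon\mathcal B\to\mathcal A^{**}$. Since $Q(gu^mf)=Qf$, the
operator $Q^{**}M_g^{**}R$ is the canonical embedding of $\mathcal B$. It
factors through a Banach lattice, which contradicts Kislyakov's theorem.
\end{proof}

\begin{example}
The disk algebra $A$ embeds into $C[0,1]$ and contains a copy of $C[0,1]$.
The composition $A\to C[0,1]\to A$ of two such embeddings is bounded below.
So it fixes copies of $C[0,1]$, and it is not narrow (take $y=-x$ in the
definition). Nevertheless, by Corollary~\ref{lattice}, the whole ideal that
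it generates satisfies the Daugavet equation.
\end{example}

If the domain has many automorphisms, the identity of $A$ itself takes over
the role that $\Id_{C(\Delta)}$ has in Theorem~\ref{main}. Bounded symmetric
domains are taken in their standard realisation as open unit balls, and
$A(\Omega)$ is the algebra of continuous functions on $\overline\Omega$ that
are holomorphic in $\Omega$. The combination of peak functions and
automorphisms below is in the spirit of Wojtaszczyk's work on the isomorphic
structure of such algebras \cite{Woj79}.

\begin{theo}\label{identity}
Let $A=A(\Omega)$ for a bounded symmetric domain $\Omega\subset\C^n$, or
$A=H^\infty(\Omega)$ for a bounded homogeneous domain $\Omega\subset\C^n$.
Let $T\in L(A)$ satisfy $d(T)>0$, and let $c>2/d(T)$. Then there are
$R,R'\in L(A)$ with
\[
R'TR=\Id_A,\qquad\|R'\|\,\|R\|\le c.
\]
In particular, every member of every proper two-sided ideal of $L(A)$
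satisfies the Daugavet equation.
\end{theo}

\begin{proof}
We claim that for each nonempty open $V\subset\partial A$ and each
$\theta\in(0,1)$ there are contractions $R,Q\in L(A)$ such that
\begin{enumerate}
\item[(a)] $|Rf|\le\theta$ on $\partial A\setminus V$ for all $f\in B_A$,
\item[(b)] $\|Qh\|\le\sup_V|h|+\theta\|h\|$ for all $h\in A$,
\item[(c)] $\|QR-\Id\|\le5\theta$.
\end{enumerate}
Assume this for the moment. Given $\eta>0$, take $V$, $\delta$ and $a$ from
Lemma~\ref{local}, and let $\theta\le\delta$. By (a), (b) and the lemma,
$\|Q(TR-aR)\|\le\eta+2\|T\|\theta$. By (c) it follows that
$\|QTR-a\,\Id\|\le(1+7\|T\|)\eta$. Since $|a|\ge d(T)/2-\eta$, for small
$\eta$ the operator $QTR$ has an inverse of norm at most $c$, and we can put
$R'=(QTR)^{-1}Q$.

To prove the claim, note first that $\partial A$ has no isolated point $s$.
Otherwise the powers of a $\frac12$-peak in $\{s\}$ would converge to a
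nonzero idempotent. This would be the constant $1$, since $\Omega$ is
connected, and so $\partial A=\{s\}$, which is absurd. Every nonempty open
subset of $\partial A$ therefore contains infinitely many disjoint nonempty
open sets.

\smallskip\noindent
\emph{The case $A=H^\infty(\Omega)$.}
Let $g$ be a $\theta$-peak in $V$, and put
$V'=\{s\in V:|g(s)-1|<\theta\}$. Choose disjoint nonempty open sets
$V_j\subset V'$ and $\theta2^{-j}$-peaks $h_j$ in $V_j$, $j\ge1$. Every
finite sum $\sum\lambda_jh_j$ with $|\lambda_j|\le1$ is bounded by $1+\theta$
on $\partial A$, and so $\sum|h_j|\le1+\theta$ on $\Omega$. Multiply the
$h_j$ by unimodular constants so that $h_j(z_j)\to1$ for suitable
$z_j\in\Omega$. Fix $z_0\in\Omega$ and automorphisms $\sigma_j$ of $\Omega$
with $\sigma_j(z_0)=z_j$. By Montel's theorem and the maximum principle,
$h_j\circ\sigma_j\to1$ pointwise. With a free ultrafilter $\mathcal U$ on
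$\mathbb N$ define, pointwise on $\Omega$,
\[
R_0f=\sum_jh_j\cdot(f\circ\sigma_j^{-1}),\qquad
Rf=\frac{g\,R_0f}{1+\theta},\qquad
Qh=\lim_{\mathcal U}h\circ\sigma_j.
\]
Then $R$ and $Q$ are contractions on $A$, the map $Q$ is unital and
multiplicative, and (a) holds. As $Qh=\lim_{\mathcal U}(h_jh)\circ\sigma_j$,
we have
\[
\|Qh\|\le\limsup_j\|h_jh\|\le\sup_{V'}|h|.
\]
This gives (b) and also $\|Qg-1\|\le\theta$. For $f\in B_A$ and $z\in\Omega$,
\[
|(R_0f)(\sigma_jz)-h_j(\sigma_jz)f(z)|\le1+\theta-|h_j(\sigma_jz)|
\to\theta.
\]
Hence $\|QR_0f-f\|\le\theta$, and consequently $\|QRf-f\|\le3\theta$.

\smallskip\noindent
\emph{The case $A=A(\Omega)$.}
We use the following standard facts \cite{Loos,Kaup}. The automorphisms of
$\Omega$ extend to homeomorphisms of $\overline\Omega$, which preserve the
Shilov boundary $\Sigma$. The compact group $K$ of linear automorphisms
contains the rotations $z\mapsto e^{it}z$ and is transitive on $\Sigma$; thus
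$\partial A=\Sigma$. In the notation of Jordan triples, for $e\in\Sigma$ and
$0<r<1$ the M\"obius map
\[
\gamma_r(z)=re+B(re,re)^{1/2}(I+r\,z\mathbin\square e)^{-1}z
\]
is an automorphism, and the Bergman operator satisfies $B(e,e)=0$. Fix $e$
and put $p(z)=\det(I+z\mathbin\square e)$. This is a polynomial with
$p(0)=1$, and $\gamma_r\to e$ as $r\to1$, uniformly on compact subsets of
$\{z\in\Sigma:p(z)\ne0\}$. (For the disk and $e=1$ we have
$\gamma_r(z)=(z+r)/(1+rz)$ and $p(z)=1+z$.)

The zero set of $p$ meets each circle $\{e^{it}z\}$ in a finite set, so it is
null for the $K$-invariant probability $m$ on $\Sigma$. Choose a continuous
$u\colon\Sigma\to[0,1]$ with $\int u\,dm>1-\theta$ whose support $D$ contains
no zero of $p$. We have $\int_Ku(kz)\,dk=\int u\,dm$ for all $z\in\Sigma$.
Approximating this integral uniformly by Riemann sums, we get
$k_1,\dots,k_N\in K$ and weights $c_j\ge0$ with $\sum c_j=1$ such that
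$\sum c_ju(k_jz)>1-\theta$ on $\Sigma$. With $J(z)=\{j:k_jz\in D\}$ this
implies
\begin{equation}\label{weights}
\sum_{j\in J(z)}c_j>1-\theta\qquad(z\in\Sigma).
\end{equation}
Choose disjoint open sets $V_1,\dots,V_N\subset V$, points $e_j\in V_j$,
$(\theta/N)$-peaks $h_j$ at $e_j$ in $V_j$, and $l_j\in K$ with $l_je=e_j$.
Put $\sigma_j=l_j\circ\gamma_r\circ k_j$, where $r$ is so close to $1$ that
\begin{equation}\label{push}
\sigma_jz\in V_j,\quad|h_j(\sigma_jz)-1|\le\theta\qquad
(z\in\Sigma,\ j\in J(z)).
\end{equation}
The operators
\[
Rf=\frac1{1+\theta}\sum_{j=1}^Nh_j\cdot(f\circ\sigma_j^{-1}),\qquad
Qh=\sum_{j=1}^Nc_j\,h\circ\sigma_j
\]
are contractions and (a) holds. Property (b) follows from \eqref{weights} and
\eqref{push}. For $f\in B_A$ and $j\in J(z)$, \eqref{push} gives
$|(1+\theta)(Rf)(\sigma_jz)-f(z)|\le2\theta$, and hence
$|(Rf)(\sigma_jz)-f(z)|\le3\theta$. By \eqref{weights} the other indices
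contribute at most $2\theta$ to $|(QRf)(z)-f(z)|$. This proves (c).
\end{proof}

The constant is optimal by the example in Remark~\ref{sharp}, and the range
of ideals cannot be enlarged, since $-\Id$ fails \eqref{DE}. Some homogeneity
is needed, however. On the function algebra
$C[0,1]\oplus_\infty L^\infty[0,1]$ the projection $P$ onto the first summand
has $d(-P)=1$, and the identity does not factor through $P$ because $P$ has
separable range.

\bigskip
Our last topic is the spaces $C_\Lambda$. Let $G$ be an infinite compact
abelian group with Haar probability $m$ and dual group $\Gamma$, both groups
being written additively. For $\emptyset\ne\Lambda\subset\Gamma$ let
$C_\Lambda$ be the closed linear span of $\Lambda$ in $C(G)$. The hypothesis
of \cite[Th.~3.7]{Wer} is that $\Gamma\setminus(-\Lambda)$ is a
\emph{semi-Riesz set}, that is, all measures with spectrum in this set are
continuous. It is shown there that $C_\Lambda$ is then nicely embedded with
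(N3), so Theorem~\ref{main} applies. L\"ucking \cite{Luc} proved that the
semi-Riesz condition holds exactly when $C_\Lambda$ is rich in $C(G)$.

There is a quite different way for $C_\Lambda$ to be $M$-divisible. Call
$\Lambda$ \emph{recurrent} if for each finite $\Lambda_0\subset\Lambda$ there
are infinitely many $\gamma\in\Gamma$ with $\Lambda_0+\gamma\subset\Lambda$.

\begin{theo}\label{recurrent}
If $\Lambda$ is recurrent, then $C_\Lambda$ is $M$-divisible. Hence every
operator on $C_\Lambda$ that fixes no copy of $C[0,1]$ satisfies the Daugavet
equation.
\end{theo}

\begin{proof}
We may assume that $F=\lin\Lambda_0$ for a finite $\Lambda_0\subset\Lambda$.
Let $y\in S_F$, $|y(s_0)|=1$ and $0<\eps<1$, and take $\omega$ as in
\eqref{omega}. Choose distinct characters $\gamma_1,\gamma_2,\dots$ such that
each $\Lambda_j=\Lambda_{j-1}\cup(\Lambda_{j-1}+\gamma_j)$ is contained in
$\Lambda$, and put
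\[
v_N=\frac1N\sum_{j=1}^N\overline{\gamma_j(s_0)}\,\gamma_j\in C(G).
\]
When $v_N^k$ is multiplied out, the terms with a repeated index have total
norm at most $k^2/N$. Delete these terms from each power that occurs in
$\omega\circ v_N$. The resulting function $\varphi_N$ satisfies
$\varphi_NF\subset\lin\Lambda_N\subset C_\Lambda$, and
$\|\varphi_N-\omega\circ v_N\|_\infty\to0$.

Since $v_N(s_0)=1$, we have $\varphi_N(s_0)\to1$. The open set
$\{|y|>1-\eps\}$ has positive measure and $\|v_N\|_{L^2(m)}=N^{-1/2}$. So
this set contains points $s_N$ with $v_N(s_N)\to0$, and then
$\varphi_N(s_N)\to0$. For large $N$ the map $Pf=\varphi_Nf$ therefore
satisfies (D1) and (D2) with $2\eps$ in place of $\eps$.
\end{proof}

\begin{example}
The nonnegative integers whose ternary digits are all $0$ or $1$ form a
recurrent subset of $\mathbb Z$. So do the squarefree positive integers, by
Mirsky's theorem \cite{Mir} that a finite set which misses a residue class
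modulo $p^2$ for every prime $p$ has infinitely many squarefree translates.
Both sets miss a full residue class, modulo $3$ and $4$ respectively, and a
residue class is the spectrum of a discrete measure. So in neither case is
$\mathbb Z\setminus(-\Lambda)$ a semi-Riesz set, and $C_\Lambda$ is not rich
in $C(\mathbb T)$.
\end{example}

By \cite{Shv}, the weakly compact operators on $C_\Lambda$ and those
factoring through a subspace of $c_0$ all satisfy \eqref{DE} if and only if
$C_\Lambda$ has the Daugavet property. For arbitrary $\Lambda$ this can be
tested on multipliers.

\begin{prop}\label{multipliers}
The space $C_\Lambda$ has the Daugavet property if and only if the operator
$f\mapsto k*f$ on $C_\Lambda$ satisfies the Daugavet equation for every
trigonometric polynomial $k$.
\end{prop}

\begin{proof}
These operators have finite rank, so the condition is necessary \cite{KSSW}.
For the converse write $f_s=f(\cdot+s)$. Each $\nu\in C_\Lambda^*$ defines an
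operator $(T_\nu f)(s)=\nu(f_s)$ on $C_\Lambda$. We have
$\|T_\nu\|=\|\nu\|$, $T_{\delta_0}=\Id$, and
$T_\nu\gamma=\nu(\gamma)\gamma$ for $\gamma\in\Lambda$. The hypothesis thus
says that $\|\delta_0+\nu\|=1+\|\nu\|$ whenever $\nu$ vanishes at all but
finitely many $\gamma\in\Lambda$.

Let $Tf=\mu(f)y$, where $\mu\in C_\Lambda^*$ and, without loss of generality,
$y(s_0)=\|y\|=1$. Put $\mu_s(f)=\mu(f_{-s})$. For every $s\in G$,
\[
\|\Id+T\|\ge\|\delta_s+y(s)\mu\|\ge\|\delta_0+\mu_s\|-|y(s)-1|\,\|\mu\|.
\]
Integrate this against a trigonometric polynomial $k\ge0$ with
$\int k\,dm=1$. The weak$^*$ integral $\nu=\int\mu_s\,k(s)\,dm(s)$ satisfies
$\nu(\gamma)=\mu(\gamma)\widehat k(\gamma)$, and so
\[
\|\Id+T\|\ge1+\|\nu\|-\|\mu\|\int|y-1|\,k\,dm.
\]
Let $k\,dm$ tend weak$^*$ to $\delta_{s_0}$. Then the last integral tends to
$0$ and $\nu$ tends weak$^*$ to $\mu_{s_0}$, whose norm is $\|T\|$. Hence
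$\|\Id+T\|\ge1+\|T\|$.
\end{proof}

In Theorem~\ref{main}, $M$-divisibility cannot be weakened to the Daugavet
property, since $L^1[0,1]$ has that property and contains no copy of
$C[0,1]$. We have not been able to decide whether this weakening is possible
for the spaces $C_\Lambda$, as it is for the spaces of
Theorem~\ref{classes}.

\end{document}
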